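\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,total={5.8in,9.5in}]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\Lp}{\pmb{\Pi}}
\newcommand{\fB}{\mathcal{B}}
\newcommand{\fE}{\mathcal{E}}
\newcommand{\fG}{\mathcal{G}}
\newcommand{\fJ}{\mathcal{J}}
\newcommand{\fK}{\mathcal{K}}
\newcommand{\fL}{\mathcal{L}}
\newcommand{\fM}{\mathcal{M}}
\newcommand{\fN}{\mathcal{N}}
\newcommand{\fS}{\mathcal{S}}
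\newcommand{\fT}{\mathcal{T}}
\newcommand{\fX}{\mathcal{X}}
\newcommand{\fZ}{\mathcal{Z}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\nue}{\nu_{\operatorname{eff}}}

\title{Fractional stochastic Landau-Lifshitz Navier-Stokes equations in dimension $d\ge3$: Gaussian limit and emergent viscosity for all $\theta\ge1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large-scale behavior of the truncated stochastic Navier-Stokes equation in $d\ge3$ with dissipation $(-\Delta)^\theta$ and the matching thermal noise, for every $\theta\ge1$ and every nonzero coupling constant. Under diffusive scaling, on the torus and on $\RR^d$, the stationary solution converges to a stochastic Stokes equation with positive and finite viscosity. For $\theta>1$ the original dissipation and noise disappear in the limit, and both the Laplacian and the noise of the limiting equation are created by the nonlinearity. Together with the result of Jin and Perkowski for $\theta<1$, this identifies the scaling limit for all $\theta>0$. The graded sector condition fails for $\theta>1$. We replace it by a hypocoercive Poincar\'e inequality that is uniform in the volume and in the order of the chaos, and by a core property of the generator on translation invariant observables.
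\end{abstract}

\section{Introduction}

An incompressible fluid in thermal equilibrium, with fractional dissipation and a cutoff at small scales, is described by
\begin{equation}\label{eq:SNS}
\begin{gathered}
\partial_tu=-(-\Delta)^\theta u-\lambda B(u)+\sqrt2(-\Delta)^{\frac\theta2}\Lp\xi,\\
B(u)=\rho*\Lp\operatorname{div}\big((\rho*u)\otimes(\rho*u)\big).
\end{gathered}
\end{equation}
Here $\Lp$ is the Leray projection and $\xi$ is a vector-valued space-time white noise. We take $d\ge3$ and
\[
\hat\rho(k)=\chi(|k|)\1_{|k|\le1},\qquad \chi:[0,1]\to\RR\text{ Lipschitz},\quad\chi(0)=1,
\]
which allows the sharp Galerkin cutoff as well as smooth ones. The divergence-free white noise is invariant. For $\theta=1$, equation~\eqref{eq:SNS} is a truncation of the fluctuating hydrodynamics of Landau and Lifshitz, and for $\theta>1$ it is the hyperviscous version.

Jin and Perkowski~\cite[Theorem 1.2]{JP24} studied the stationary solution on large scales for $\theta\le1$. They proved that the nonlinearity drops out when $\theta<1$ and that it does not when $\theta=1$, and they conjectured a Gaussian limit in the second case. Kotitsas, Romito, Yang and Zhu~\cite{KRYZ25} proved the Gaussian limit for $\theta=1$ on the torus, by the method of Cannizzaro, Gubinelli and Toninelli~\cite{CGT24}. They also showed that the conjectured formula for the viscosity is incorrect in $d=3$. For $\theta>\frac d2$ the equation without cutoff is well posed on a fixed torus~\cite[Theorem 1.1]{JP24}, while the range $\theta\in(1,\frac d2]$ is singled out in~\cite{JP24} as poorly understood. We are not aware of a large-scale limit theorem in $d\ge3$ for any $\theta>1$.

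Our main result covers all $\theta\ge1$. The diffusively rescaled field
\begin{equation}\label{eq:scaling}
u^N(t,x)=N^{\frac d2}u(N^2t,Nx)
\end{equation}
solves
\[
\partial_tu^N=-N^{2-2\theta}(-\Delta)^\theta u^N-\lambda N^{1-\frac d2}B^N(u^N)+\sqrt2N^{1-\theta}(-\Delta)^{\frac\theta2}\Lp\xi,
\]
where $B^N$ has the mollifier $N^d\rho(N\cdot)$. For $\theta>1$ all three coefficients tend to zero, but the limit is not constant in time.

\begin{theorem}\label{thm:main}
Let $d\ge3$, $\theta\ge1$ and $\lambda\ne0$. There exists $\nu\in(0,\infty)$, depending only on $d,\theta,\lambda,\chi$, with the following property. Let $M\in[1,\infty]$, and let $u$ be the stationary solution to~\eqref{eq:SNS} on the torus of length $NM$, or on $\RR^d$ if $M=\infty$. As $N\to\infty$, the process $u^N$ converges in law in $C(\RR_+,\fS')$ to the solution of
\begin{equation}\label{eq:limit}
\partial_tu^\infty=\nue\Delta u^\infty+\sqrt{2\nue}(-\Delta)^{\frac12}\Lp\xi,\qquad
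\nue=\begin{cases}1+\nu,&\theta=1,\\ \nu,&\theta>1,\end{cases}
\end{equation}
started from the divergence-free white noise.
\end{theorem}

On a torus all fields have mean zero. The stationary solution on $\RR^d$ is defined in Section~\ref{sec:whole}, where we prove that it exists and is unique for every $\theta\ge1$. Together with~\cite[Theorem 1.2]{JP24}, Theorem~\ref{thm:main} shows that the large-scale limit is Gaussian for every $\theta>0$, with dynamical exponent $\min(2\theta,2)$. It also shows that the rescaling $N^{d/2}u(N^{2\theta}t,Nx)$ used there is not tight for $\theta>1$, since its increments over times $N^{2-2\theta}$ do not vanish.

Our second result describes $\nu$. Let $w$ be the shear stress $\lambda(\rho*u)_1(\rho*u)_2$, viewed as an element of the Hilbert space $\fK$ of translation invariant observables, and let $\fL$ be the generator on that space. Both are defined in Section~\ref{sec:corrector}.

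\begin{theorem}\label{thm:nu}
The constant $\nu$ is given by the Green-Kubo formula
\[
\nu=\lim_{z\downarrow0}\langle w,(z-\fL)^{-1}w\rangle_{\fK}.
\]
Moreover,
\[
\lim_{\lambda\to0}\frac{\nu}{\lambda^2}=\sup_{\lambda\ne0}\frac{\nu}{\lambda^2}=\frac{d^2-2}{2d(d+2)}\int_{\RR^d}\frac{\hat\rho(k)^4}{(2\pi|k|)^{2\theta}}dk,
\]
and this quantity is finite if and only if $\theta<\frac d2$.
\end{theorem}

Thus for $\theta\ge\frac d2$ the viscosity is finite although the first term of its perturbation series is infinite. The prefactor is the one found by Forster, Nelson and Stephen~\cite{FNS77}. The picture in which thermalized modes act as an ordinary viscosity on the large scales of truncated or hyperviscous flows appears in~\cite{CBDB05,FKP08}. We do not obtain a rate of convergence, and we do not treat the equation without cutoff.

We now describe the proof. We use the Fock space description of the generator~\cite{GP20,JP24} and the fluctuation-dissipation method of Landim and Yau~\cite{LY97}, see also~\cite{KLO12,CGT24}. In~\cite{CGT24,KRYZ25} this method rests on a graded sector condition, which bounds the antisymmetric part of the generator by the symmetric part on each chaos. For $\theta>1$ this fails already on the first chaos, because a mode $k$ is coupled to the others with strength $|k|\gg|k|^\theta$. Three steps replace it.

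First, in Section~\ref{sec:poincare}, we show that the full generator controls a bounded version of the Dirichlet form of the ordinary Laplacian. The auxiliary operator in the proof is modeled on that of Dolbeault, Mouhot and Schmeiser~\cite{DMS15}, and the inequality resembles the one in~\cite{AAMN24}. The additional difficulty is that the slow modes interact with each other, and that all constants must be independent of their number.

Second, we prove that observables of finite degree form a core for the generator on $\fK$. This uses the dynamics on large tori, where the velocity is only logarithmically large. Such bounds go back to Lanford's construction of infinite dynamics~\cite{Lan68}. See~\cite{MPP78} for a core theorem for classical particles, and~\cite{HTV12} for the idea of replacing a sector condition by essential skew-adjointness.

Third, we solve the fluctuation-dissipation equation by showing that a solution of the homogeneous adjoint equation carries no flux towards chaoses of infinite order. We split it into a square integrable part, to which the core property applies, and a low-frequency part, to which Fock space estimates apply. The theorems are then deduced in Section~\ref{sec:large}.

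\section{Notation and preliminaries}

Let $\MM_M=(\RR/M\ZZ)^d$ for $1\le M<\infty$, and $\MM_\infty=\RR^d$. We identify distributions on $\MM_M$ with periodic distributions on $\RR^d$. Implicit constants may depend on $d,\theta,\lambda,\chi$. They never depend on $M$, and they depend on the order of a chaos only when this is indicated.

\subsection{Fourier analysis}

We write $\hat\varphi(k)=\int\varphi(x)e^{-2\pi\iota k\cdot x}dx$. For $M<\infty$, the symbol $\int dk$ means $M^{-d}\sum_{k\in(M^{-1}\ZZ)^d}$. With $\hat\Lp(k)=I-k\otimes k/|k|^2$ we set
\[
Q(k)=\1_{0<|k|\le1}\hat\Lp(k),\qquad \hat r=\hat\rho\,Q,\qquad \bar h=r*h,\qquad\omega(k)=(2\pi|k|)^{2\theta}\1_{|k|\le1}.
\]
We use the same symbol for a function of $k$ and for its Fourier multiplier. Since $d\ge3$,
\begin{equation}\label{eq:IR}
\int_{0<|k|\le\eta}|k|^{-2}dk\lesssim\eta^{d-2},\qquad\eta\le1.
\end{equation}
Let $v\odot k=\frac12(v\otimes k+k\otimes v)$ and $m:m'=\sum m_{ij}m'_{ij}$. If $m$ is symmetric and trace-free, then expanding the square gives
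\begin{equation}\label{eq:angular}
\frac1{|S^{d-1}|}\int_{S^{d-1}}|\hat\Lp(e)m\hat\Lp(e)|^2de=\Big(1-\frac2d+\frac2{d(d+2)}\Big)|m|^2=\frac{d^2-2}{d(d+2)}|m|^2.
\end{equation}

\subsection{Gaussian analysis}

Let $M<\infty$. The modes $|k|>1$ in~\eqref{eq:SNS} are Ornstein-Uhlenbeck processes, independent of the others. The remaining modes solve an SDE in the finite-dimensional space $\HH_M=QL^2(\MM_M,\RR^d)$. It has global solutions and preserves the standard Gaussian measure $\mu^M$ of $\HH_M$, see~\cite[Theorem 3.4]{JP24}. The proof there does not use any regularity of $\hat\rho$. We write $\EE$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the expectation, inner product and norm of $L^2(\mu^M)$, also for vector-valued functions. The expectation for the stationary process is $\bE$.

We identify $F=\sum_nI_n(F_n)$ with its sequence of symmetric kernels $F_n\in\HH_M^{\otimes n}$, so that $\|F\|^2=\sum n!\|F_n\|_{L^2}^2$, see~\cite{Nua06}. We call $n$ the degree. Let $D$ be the Malliavin derivative and
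\[
a(k)F=\widehat{DF}(k),\qquad\bar a(x)F=(r*DF)(x).
\]
Multiplication by $\bar u(x)$ is the operator $\bar a(x)+\bar a^*(x)$. For a bounded even function $\alpha\ge0$, let $\dG(\alpha)$ multiply $\hat F_n(k_1,\dots,k_n)$ by $\sum_i\alpha(k_i)$. Then
\begin{equation}\label{eq:number}
\begin{gathered}
\int\alpha(k)\|a(k)F\|^2dk=\langle F,\dG(\alpha)F\rangle,\\
\iint\alpha(p)\beta(q)\|a(p)a(q)F\|^2dpdq\le\langle F,\dG(\alpha)\dG(\beta)F\rangle.
\end{gathered}
\end{equation}
We use the commuting operators
\[
\fN=\dG(1),\qquad\fE=\dG(\omega),\qquad\fX=\dG(|k|^2),\qquad\fZ=\fX^{\frac12}(1+\fX)^{-\frac12}.
\]
They satisfy $\fE\lesssim\fX\le\fN$ and $\fX\le(1+\fN)\fZ^2$. The next lemma moves weights from one side of a bilinear estimate to the other.

\begin{lem}\label{lem:shift}
Let $Y\ge0$ be self-adjoint. Let $R$ be a bounded operator that changes $Y$ by at most $C$, in the sense that $\1_I(Y)R\1_J(Y)=0$ if $\operatorname{dist}(I,J)>C$. Then $\|(1+Y)^sR(1+Y)^{-s}\|\lesssim_{s,C}\|R\|$ for all $s\in\RR$.
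\end{lem}

\begin{proof}
Let $E_j=\1_{[j,j+1)}(Y)$. Then $R=\sum_{|i|\le C+1}\sum_jE_{j+i}RE_j$. For fixed $i$ the summands have orthogonal domains and orthogonal ranges, and on each of them the two weights are comparable.
\end{proof}

\section{The generator and the semigroup on the torus}

In this section and the next, $M<\infty$. By It\^o's formula the generator acts on polynomials as
\[
\fL=-\fE+\fG,\qquad\fG F=\lambda\int\bar u(x)\otimes\bar u(x):\nabla\bar a(x)F\,dx.
\]
Substitute $\bar u=\bar a+\bar a^*$ and move the adjoints to the left. The contraction does not depend on $x$, so it contributes nothing. With summation over repeated indices, the terms $\bar a_j\bar a_i\partial_j\bar a_i$ and $\bar a_j^*\bar a_i\partial_j\bar a_i$ integrate to zero by incompressibility. This leaves
\[
\fG=\fG_++\fG_-,\qquad\fG_+=\lambda\int\bar a_i^*\bar a_j^*\partial_j\bar a_i\,dx,\qquad\fG_-=-\fG_+^*.
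\]
In Fourier variables we recover the formulas of~\cite{JP24}, in the form given in~\cite{KRYZ25}:
\begin{equation}\label{eq:G}
\begin{aligned}
\widehat{\fG_+F_n}(k_{1:n+1})&=n\operatorname{Sym}\big[c(k_1,k_2)\hat F_n(k_1+k_2,k_{3:n+1})\big],\\
\widehat{\fG_-F_n}(k_{1:n-1})&=-n(n-1)\operatorname{Sym}\int c(p,k_1-p)^*\hat F_n(p,k_1-p,k_{2:n-1})dp,
\end{aligned}
\end{equation}
where the vertex $c(p,q)$ maps vectors to matrices by
\[
c(p,q)v=2\pi\iota\lambda\,\hat r(p)\big[(\hat r(p+q)v)\odot(p+q)\big]\hat r(q).
\]
Since $c$ is bounded and has compact support, $\|\fL F\|\lesssim\|\fN^{3/2}F\|$. Differentiating $\fG F$ gives
\begin{equation}\label{eq:A}
[D,\fG]F=A(u)DF,\qquad A(u)h=\lambda\,r*\big((\nabla\bar h+\nabla\bar h^T)\bar u\big).
\end{equation}
The point of the last two estimates below is that $\fN$ does not appear in them.

\begin{lem}\label{lem:est}
For all polynomials $F,H$,
\begin{align}
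|\langle F,\fG_+H\rangle|&\lesssim\|\fN^{\frac12}\fX^{\frac12}F\|\,\|\fX^{\frac12}H\|,\label{eq:sector}\\
\|[D,\fG]H\|&\lesssim\|\fX^{\frac12}(1+\fX)^{\frac12}H\|,\label{eq:commD}\\
|\langle F,[\fX,\fG]H\rangle|&\lesssim\|\fX^{\frac12}F\|\,\|\fX^{\frac12}(1+\fX)^{\frac12}H\|.\label{eq:commX}
\end{align}
The same bounds hold if $\hat\rho$ is replaced by $\hat\rho\1_{|k|<\kappa}$ for some $\kappa>0$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:basic}
|\langle F,\fG_+H\rangle|\lesssim\iint|p+q|\,\|a(p)a(q)F\|\,\|a(p+q)H\|\,dpdq.
\end{equation}
Multiply and divide by $|p|$. The Cauchy-Schwarz inequality, \eqref{eq:IR} and~\eqref{eq:number} then give~\eqref{eq:sector}.

By~\eqref{eq:IR} we also have $\|\bar a(x)F\|\lesssim\int\|a(k)F\|dk\lesssim\|\fX^{1/2}F\|$. Since $\|\bar a^*(x)F\|^2\le\|\bar a(x)F\|^2+C\|F\|^2$, it follows that $\|\bar u(x)F\|\lesssim\|(1+\fX)^{1/2}F\|$ for every $x$. Apply this to the components of $\nabla^j\bar a(x)H$ and integrate over $x$. By Parseval's identity and~\eqref{eq:number},
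\begin{equation}\label{eq:local}
\EE\int|\bar u(x)|^2|\nabla^j\bar a(x)H|^2dx\lesssim\|\fX^{\frac12}(1+\fX)^{\frac12}H\|^2,\qquad j=1,2.
\end{equation}
Together with~\eqref{eq:A}, the case $j=1$ is~\eqref{eq:commD}. Finally, $\fG$ is antisymmetric, so
\begin{align*}
\langle F,[\fX,\fG]H\rangle&=\langle|k|^2DF,D\fG H\rangle+\langle D\fG F,|k|^2DH\rangle\\
&=\langle|k|^2DF,A(u)DH\rangle+\langle A(u)DF,|k|^2DH\rangle.
\end{align*}
The first term is controlled by~\eqref{eq:commD}. The second is at most $C\,\EE\int|\nabla\bar aF|\,|\bar u|\,|\Delta\bar aH|dx$, and we use~\eqref{eq:local} with $j=2$.
\end{proof}

Next we show that in finite time the semigroup increases the degree and the spatial extent of an observable by less than any power of $M$. Let $\varpi(x)=\sum_i(1+|x_i|)^{1/2}$, where $|x_i|$ is the distance to $0$ in $\RR/M\ZZ$. Define a random variable $[F]\ge0$ by
\[
[F]^2=\sum_{j=1}^4\|D^jF\|_{L^2(\MM_M^j)}^2+\iint\varpi(x-y)|D_xD_yF|^2dxdy.
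\]

\begin{lem}\label{lem:semigroup}
For all $T,\delta>0$ and all polynomials $f$,
\[
\sup_{t\le T}\EE\big([e^{t\fL}f]^2\big)\lesssim_{T,\delta}M^\delta\,\EE\big([f]^4\big)^{\frac12}.
\]
In particular, the polynomials are a core for $\fL$ in $L^2(\mu^M)$.
\end{lem}

\begin{proof}
\textbf{Step 1.} The Riesz projection on the circle is bounded on $L^2$ with an $A_2$ weight, with a norm that depends only on the $A_2$ constant~\cite{HMW73}. The weight $(1+|x_i|)^{1/2}$ has $A_2$ constant bounded uniformly in $M$. So the projections onto intervals of frequencies are uniformly bounded. By summation by parts, so are finitely supported multipliers of bounded variation. The symbols $\hat r(k)$, $k_j\hat r(k)$ and $\omega(k)$ have uniformly bounded variation on every line parallel to an axis. Using Parseval's identity in the other variables, we see that they are bounded on $L^2(\varpi(x-y)dx)$, uniformly in $y$ and $M$.

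Therefore $A(u)-\omega$ has norm $\lesssim1+\|\bar u\|_\infty$, both on $L^2$ and on these weighted spaces. Moreover $r=r*\psi$, where $\psi$ is the periodization of a fixed Schwartz function, so $\int\varpi|r|^2\lesssim1$. Hence the kernel
\[
A'h(x,y):=D_y(A(u)h)(x)=\lambda\big[r*\big((\nabla\bar h+\nabla\bar h^T)r(\cdot-y)\big)\big](x)
\]
satisfies
\[
\iint\varpi(x-y)|A'h(x,y)|^2dxdy\lesssim\iint\varpi(x-y)|r(x-y)|^2|\nabla\bar h(x)|^2dxdy\lesssim\|h\|_{L^2}^2.
\]

\textbf{Step 2.} The noise is additive, so the SDE generates a smooth flow $\Phi_{s,t}$. Set $v^j_s=D^j(f\circ\Phi_{s,t})(u_s)$. The drift is a polynomial of degree two, and the chain rule gives
\[
-\partial_sv_s^j=\sum_{i=1}^j(A(u_s)-\omega)_iv_s^j+\sum_{i<i'}A'_{ii'}v_s^{j-1},\qquad v_t^j=D^jf(u_t).
\]
Here $(\cdot)_i$ acts on the $i$-th variable, and $A'_{ii'}$ turns one variable into the variables $i$ and $i'$. Step 1 and Gronwall's lemma yield
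\[
[f\circ\Phi_{0,t}](u_0)\le\exp\Big(C\int_0^t(1+\|\bar u_s\|_\infty)ds\Big)[f](u_t).
\]
Fernique's theorem on unit cubes gives $\EE e^{b\|\bar u\|_\infty}\lesssim_bM^d$ for every $b$. By H\"older's inequality this improves to $\EE e^{b\|\bar u\|_\infty}\lesssim_{b,\delta}M^\delta$. Now $e^{t\fL}f$ is the average of $f\circ\Phi_{0,t}$ over the noise. The estimate follows from the Cauchy-Schwarz inequality, Jensen's inequality in time, and stationarity.

In particular $e^{t\fL}f$ lies in the domain of $\fN^2$, so it is a limit of polynomials in the graph norm of $\fL$. These functions span a dense invariant subspace of the domain, which is therefore a core.
\end{proof}

\section{A hypocoercive Poincar\'e inequality}\label{sec:poincare}

\begin{theorem}\label{thm:poincare}
There exists $M_0$ such that for all $M\ge M_0$ and all polynomials $F$,
\begin{equation}\label{eq:poincare}
\|\fZ F\|\lesssim\|\fL F\|+\|\fE^{\frac12}F\|.
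\end{equation}
\end{theorem}

\begin{proof}
The nonlinearity turns a slow mode into a pair of fast modes, which are then dissipated. In Step 1 we build a test function from this mechanism. In the other steps we pair it with the three parts of the generator.

\textbf{Step 1.} For a small $\kappa>0$, split $u=u^<+u^>$ into the modes $|k|<\kappa$ and $|k|\ge\kappa$. Let $\fN_\kappa=\dG(\1_{|k|\ge\kappa})$, and let $P_j$ be the projection onto $\{\fN_\kappa=j\}$. Thus $P_0$ is the conditional expectation given $u^<$. For a vector field $V$ that has only modes $|k|<\kappa$ and depends only on $u^<$, put
\[
\fJ V=\lambda\int\bar u^>\otimes\bar u^>:\nabla\bar V\,dx.
\]
This lies in the range of $P_2$. Integrating out $u^>$ gives
\[
\|\fJ V\|^2=\EE\int\hat V(k)^*\sigma(k)\hat V(k)dk,\qquad\sigma(k)=2\int_{|p|,|k-p|\ge\kappa}c(p,k-p)^*c(p,k-p)dp.
\]
Clearly $\sigma(k)\lesssim|k|^2$. For a lower bound, fix $b\le\frac12$ with $\chi\ge\frac12$ on $[0,2b]$, take $\kappa\le b/4$, and restrict the integral to $b/2\le|p|\le b$. There $\hat\Lp(k-p)=\hat\Lp(p)+O(\kappa/b)$. By~\eqref{eq:angular} with $m=v\odot k$, we can fix $\kappa$ and $M_0$ such that
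\[
v^*\sigma(k)v\gtrsim|k|^2|v|^2,\qquad v\perp k,\quad0<|k|<\kappa,\quad M\ge M_0.
\]
Define
\[
\fB=\fJ DP_0,\qquad\fT=\fB(1+\fX)^{-1},\qquad K=\fT+\fT^*.
\]
The operator $\fB^*\fB=\int a^*(k)\sigma(k)a(k)dk\,P_0$ commutes with $\fX$ and is comparable to $\fX P_0$. Write
\[
F^0=P_0F,\qquad F^+=F-F^0,\qquad y=\|\fZ F^0\|,\qquad e=\|\fE^{\frac12}F\|.
\]
Since $\fE\gtrsim1$ on the range of $1-P_0$, we have $\|(1+\fE)^{1/2}F^+\|\lesssim e$. Using Lemma~\ref{lem:shift} for the middle bound, we get
\begin{equation}\label{eq:T}
\langle\fB F,\fT F\rangle\gtrsim y^2,\qquad\|(1+\fX)^{\frac12}\fT F\|\lesssim y,\qquad\|(1+\fX)^{\frac12}\fT^*F\|\lesssim e.
\end{equation}
Finally, split $\fG=\fG^<+\fG^>$, where $\fG^<$ is defined with $\hat\rho\1_{|k|<\kappa}$ in place of $\hat\rho$.

\textbf{Step 2.} We claim that
\begin{equation}\label{eq:high}
|\langle H',\fG^>H\rangle|\lesssim\|(1+\fE)^{\frac12}H'\|\,\|(1+\fN_\kappa)^{\frac12}(1+\fX)^{\frac12}H\|.
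\end{equation}
In $\fG^>_+$, one of $p,q,p+q$ has length at least $\kappa$, so another has length at least $\kappa/2$. Split the region of integration accordingly into six pieces. On each piece assign to $p,q,p+q$ weights $\alpha,\beta,\gamma$, which are $\1_{|\cdot|\ge\kappa}$, $\1_{|\cdot|\ge\kappa/2}$ and $|\cdot|^2$ in the corresponding order. On that piece $|k|^2\le\gamma(k)$ for $k=p+q$, and $\int(\alpha(p)\beta(k-p))^{-1}dp\lesssim1$ by~\eqref{eq:IR}. As in~\eqref{eq:basic}, its contribution to $\langle H',\fG_+^>H\rangle$ is at most
\[
C\|\dG(\alpha)^{\frac12}\dG(\beta)^{\frac12}H'\|\,\|\dG(\gamma)^{\frac12}H\|.
\]
Add $1$ to each of the three weight operators. By Lemma~\ref{lem:shift}, each can then be placed on either side. Since $\fN_{\kappa/2}\lesssim\fE$, this proves~\eqref{eq:high} for $\fG_+^>$ and for its adjoint.

Expanding $\bar u=\bar u^<+\bar u^>$ shows that $P_0\fG^>P_0=0$ and $P_2\fG^>P_0=\fB$. Also $\fN_\kappa\le2$ on the range of $K$. So~\eqref{eq:T} and~\eqref{eq:high} give, for some $c_0>0$,
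\[
\langle\fG^>F,KF\rangle=\langle\fB F,\fT F\rangle-\langle F^+,\fG^>KF\rangle\ge c_0y^2-Ce(y+e).
\]

\textbf{Step 3.} The operator $\fG^<$ is antisymmetric and acts only on $u^<$. It commutes with $P_0$ and with $\fJ$. With $H=(1+\fX)^{-1}F^0$ we obtain
\[
\langle\fG^<F,KF\rangle=\langle F,[\fT,\fG^<]F\rangle=\langle F^+,\fJ[D,\fG^<]H\rangle-\langle\fT^*F,[\fX,\fG^<]H\rangle.
\]
Since $\|\fX^{1/2}(1+\fX)^{1/2}H\|=y$, both terms are $O(ey)$ by~\eqref{eq:commD}, \eqref{eq:commX} and~\eqref{eq:T}.

\textbf{Step 4.} We can write $\fT=R\fZ P_0$, where $R$ is bounded and changes $\fE$ by a bounded amount. By Lemma~\ref{lem:shift},
\[
|\langle\fE F,KF\rangle|\le|\langle\fE F^+,\fT F\rangle|+|\langle\fT\fE F,F^+\rangle|\lesssim e\,\|(1+\fE)^{\frac12}\fZ F^0\|\lesssim e(y+e).
\]
We add the three contributions and use $\|KF\|\lesssim y+e$. This gives $y^2\lesssim(\|\fL F\|+e)(y+e)$, hence $y\lesssim\|\fL F\|+e$. Since $\|\fZ F^+\|\le\|F^+\|\lesssim e$, the theorem follows.
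\end{proof}

As a consequence, additive functionals obey the variance bound that one expects in the presence of an ordinary viscosity.

\begin{lem}\label{lem:variance}
For $M\ge M_0$, $t>0$ and centered $f\in L^2(\mu^M)$,
\[
\bE\Big|\int_0^tf(u_s)ds\Big|^2\lesssim t\,\|\fZ^{-1}f\|^2.
\]
\end{lem}

\begin{proof}
For $t\le1$ use $\|f\|\le\|\fZ^{-1}f\|$. For $t>1$ let $z=1/t$ and $F=(z-\fL)^{-1}f$. Polynomials are a core, so~\eqref{eq:poincare} holds for $F$, and $z\|F\|^2+\|\fE^{1/2}F\|^2=\langle f,F\rangle$. Since $\fL F=zF-f$, we get $\|\fZ F\|^2\lesssim\|f\|^2+\|\fZ^{-1}f\|\|\fZ F\|$. Therefore
\begin{equation}\label{eq:resolvent}
z\|F\|^2+\|\fE^{\frac12}F\|^2+\|\fZ F\|^2\lesssim\|\fZ^{-1}(z-\fL)F\|^2.
\end{equation}
By Dynkin's formula, $\int_0^tf(u_s)ds$ equals $z\int_0^tF(u_s)ds+F(u_0)-F(u_t)$ plus a martingale of variance $2t\|\fE^{1/2}F\|^2$. Each term is controlled by~\eqref{eq:resolvent}.
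\end{proof}

\section{Translation invariant observables and the corrector}\label{sec:corrector}

For $M\in[1,\infty]$, let $\tilde\fK_M$ be the space of sequences $(F_n)_{n\ge2}$ of real symmetric kernels on $(\{1,\dots,d\}\times\MM_M)^n$ that are invariant under simultaneous translations, with norm
\[
\|F\|^2=\sum_nn!\int|F_n(0,x_2,\dots,x_n)|^2dx_{2:n}=\sum_nn!\int|\hat F_n|^2dk_{2:n}.
\]
Here $\hat F_n$ is a function on $\{k_1+\dots+k_n=0\}$. Let $\fK_M$ be the range of the projection that applies $Q$ in every variable, and let $\fK=\fK_\infty$. For $M<\infty$, the map $F\mapsto M^{-d/2}\sum I_n(F_n)$ identifies $\fK_M$ with the centered translation invariant functions in $L^2(\mu^M)$.

The operators $\dG(\alpha)$ and the formulas~\eqref{eq:G} make sense on elements of $\tilde\fK_M$ of finite degree. We set $\fG_-F_2=0$, in agreement with $c(p,-p)=0$. Then $\fL$ commutes with the projection onto $\fK_M$, and $\|\fL F\|\lesssim\|\fN^{3/2}F\|$.

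Call a finite sequence of symmetric Fourier kernels \emph{regular} if each is a smooth function on $(\RR^d)^n$ with compact support in $\{0<|k_i|<1\text{ for all }i\}$, is divergence-free in each variable, and is the transform of a real kernel. By restriction it defines an element of every $\fK_M$. Regular elements are dense in $\fK$, degree by degree. For regular elements, the norms and inner products in~\eqref{eq:sector}, \eqref{eq:commX} and~\eqref{eq:poincare} are Riemann sums of bounded, compactly supported, almost everywhere continuous functions. Letting $M\to\infty$ and using density, we conclude that \emph{these three inequalities hold for all elements of $\fK$ of finite degree.}

\subsection{A core for the generator}

\begin{theorem}\label{thm:core}
The closure of $\fL$, defined on the elements of finite degree, generates a contraction semigroup on $\fK$. Its adjoint $\fL^*$ is the closure of $-\fE-\fG$. In particular $\langle\fL^*H,H\rangle=-\|\fE^{1/2}H\|^2$ for all $H$ in the domain of $\fL^*$.
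\end{theorem}

\begin{proof}
We transfer the evolution on a large torus to $\RR^d$. Say that $F$ has diameter at most $R$ if its kernels vanish whenever two of their arguments are at distance greater than $R$. A configuration of diameter at most $M/4$ on $\MM_M$ lifts isometrically to $\RR^d$, uniquely up to translation by a period. This defines an isometry $U$ from the elements of $\tilde\fK_M$ of diameter at most $M/4$ into $\tilde\fK_\infty$.

\textbf{Step 1.} We approximate $\fL$ by an operator of finite range $\ell=M/20$. Let $\eta$ be a real even Schwartz function on $\RR^{2d}$ with integral one, whose inverse Fourier transform is supported in the unit ball. Put $c^\ell=c*\ell^{2d}\eta(\ell\,\cdot)$, and define $\omega^\ell$ in the same way on $\RR^d$. Let $\fL^\ell$ be the operator built from $c^\ell$ and $\omega^\ell$, again without output in degree one. It increases diameters by at most $2\ell$. Hence $U\fL^\ell F=\fL^\ell UF$ if $F$ has diameter at most $M/10$.

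Let $\zeta(p,q)$ be the distance of $\{p,q,p+q\}$ from $\{0\}\cup S^{d-1}$. The vertex $c$ is bounded, and its local Lipschitz constant is $O(1/\zeta)$. So $|c-c^\ell|\lesssim\min(1,(M\zeta)^{-1})$ for $|p|,|q|\le2$. Outside this set the difference decays faster than any power of $M(|p|+|q|)$. Inside it, $\{\zeta\le s\}$ has measure $O(s)$ for $s\ge1/M$, for both the Lebesgue and the lattice measure. The same argument applies to $\omega$. For both measures we get
\[
\|c-c^\ell\|_{L^2(dpdq)}+\|\omega-\omega^\ell\|_{L^2(dk)}\lesssim M^{-\frac12}.
\]
We claim that if $F\in\tilde\fK_M$ or $F\in\tilde\fK_\infty$ has degree at most $n$ and diameter at most $R$, then
\begin{equation}\label{eq:range}
\|(\fL-\fL^\ell)F\|\lesssim n^{\frac32}R^{\frac d2}M^{-\frac12}\|F\|.
\end{equation}
Indeed, every term of $\fE$, $\fG_+$ and $\fG_-$ leaves at least one variable untouched. Fix the positions of the untouched variables. We are left with a function $h$ of one or two variables, each confined to a ball of radius $R$. In the first case $\sup_k|\hat h(k)|^2\lesssim R^d\|h\|_{L^2}^2$. In the second case
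\[
\int|\hat h(p,k-p)|^2dp=\int\Big|\int h(x+y,x)e^{-2\pi\iota k\cdot x}dx\Big|^2dy\lesssim R^d\|h\|_{L^2}^2
\]
for all $k$. Inserting these bounds in~\eqref{eq:G}, and using the Cauchy-Schwarz inequality in $p$ for $\fG_-$, gives~\eqref{eq:range}.

\textbf{Step 2.} Fix $T>0$ and a regular $f$, and let $F_t=e^{t\fL}f\in\fK_M$. The kernels of $f$ are periodizations of Schwartz functions of the relative positions. Hence $\EE([f]^2)$ is bounded in $M$, and by hypercontractivity so is $\EE([f]^4)$. Put
\[
R=M^{\frac1{2d}},\qquad n=\lceil M^{\frac1{24d}}\rceil.
\]
Let $\Lambda'$ be the orthogonal projection in $\tilde\fK_M$ onto degree $\le n$ and diameter $\le R$. Let $\Lambda$ be the one onto degree $\le n+1$ and diameter $\le M/4$. For a configuration of diameter greater than $R$ we have $\sum_{i\ne j}\varpi(x_i-x_j)\gtrsim R^{1/2}$. So Lemma~\ref{lem:semigroup} gives
\[
\sup_{t\le T}\|(1-\Lambda')F_t\|\lesssim_{f,T,\delta}M^\delta\big(n^{-2}+R^{-\frac14}\big).
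\]
For small $\delta$ the right hand side is $o(n^{-3/2})$. The factor in~\eqref{eq:range} also tends to zero. Let $\approx$ denote equality up to an error that vanishes in $\tilde\fK_\infty$ as $M\to\infty$, uniformly in $t\le T$. Then $\tilde F_t=U\Lambda F_t$ satisfies
\[
\partial_t\tilde F_t=U\Lambda\fL F_t\approx U\Lambda\fL\Lambda'F_t\approx U\Lambda\fL^\ell\Lambda'F_t=\fL^\ell U\Lambda'F_t\approx\fL U\Lambda'F_t\approx\fL\tilde F_t.
\]
Moreover $\tilde F_0\to f$, and $\|\tilde F_t\|\le\|f\|_{\fK_M}\to\|f\|_\fK$.

\textbf{Step 3.} Let $H\in\fK$ be orthogonal to $(1-\fL)F$ for all $F\in\fK$ of finite degree. Since $\fL$ commutes with the projection onto $\fK$, the same is true for $F\in\tilde\fK_\infty$ of finite degree. By Step 2,
\[
\partial_t\langle H,\tilde F_t\rangle=\langle H,\tilde F_t\rangle+o(1).
\]
Letting $M\to\infty$ gives $e^T|\langle H,f\rangle|\le\|H\|\|f\|$. As $T$ and $f$ are arbitrary, $H=0$. The operator $\fL$ is dissipative, so the Lumer-Phillips theorem gives the first claim.

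Replacing $\lambda$ by $-\lambda$, we see that the closure of $-\fE-\fG$ is maximal dissipative. The dissipative operator $\fL^*$ extends it, so the two agree. The last identity holds in finite degree and passes to the closure.
\end{proof}

\subsection{The fluctuation-dissipation equation}

\begin{theorem}\label{thm:FD}
Let $f\in\fK$ with $\|\fZ^{-1}f\|<\infty$, and let $\varepsilon>0$. There is a regular $g$ with $\|\fZ^{-1}(f+\fL g)\|\le\varepsilon$.
\end{theorem}

\begin{proof}
By~\eqref{eq:sector} and $\fE\lesssim\fX\le(1+\fN)\fZ^2$, we have $\|\fZ^{-1}\fL F\|\lesssim_n\|\fZ F\|$ for $F$ of degree at most $n$. So $\fL$, and the bounds~\eqref{eq:sector} and~\eqref{eq:commX}, extend to finite sequences of kernels with $\|\fZ F\|<\infty$. By the Hahn-Banach theorem it suffices to prove the following: if $\fZ h\in\fK$ and $\langle h,\fL F\rangle=0$ for all such $F$, then $h=0$.

Define the flux through degree $n$ by $J_n(F,H)=\langle F_{n+1},\fG_+H_n\rangle$. With $F_{\le n}=\1_{\fN\le n}F$, antisymmetry gives
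\begin{equation}\label{eq:flux}
\langle F,\fL F_{\le n}\rangle=-\|\fE^{\frac12}F_{\le n}\|^2+J_n(F,F).
\end{equation}
In particular $J_n(h,h)=\|\fE^{1/2}h_{\le n}\|^2$, which is nondecreasing in $n$. Since $\fE$ is injective, it is enough to show that $\liminf_nJ_n(h,h)=0$. Split
\[
h=h'+h'',\qquad h'=(1+\fX)^{-1}h,\qquad h''=\fZ^2h\in\fK.
\]

Let $F\in\fK$ have finite degree. We have $\langle h,\fL\fZ^2F\rangle=0$ and $\fZ^2=1-(1+\fX)^{-1}$, so
\[
\langle h'',\fL F\rangle=\langle h,[\fZ^2,\fG]F\rangle=\langle h',[\fX,\fG](1+\fX)^{-1}F\rangle.
\]
By~\eqref{eq:commX}, this is at most $C\|\fZ h\|\|F\|$ in absolute value. Thus $h''$ is in the domain of $\fL^*$. By Theorem~\ref{thm:core},
\[
\langle h'',\fL h''_{\le n}\rangle=\langle\fL^*h'',h''_{\le n}\rangle\longrightarrow-\|\fE^{\frac12}h''\|^2,
\]
and~\eqref{eq:flux} shows that $J_n(h'',h'')\to0$.

For the remaining terms, \eqref{eq:sector} and Lemma~\ref{lem:shift} give, for $s=\pm\frac12$,
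\[
|J_n(F,H)|\lesssim\sqrt n\,\|\fX^{\frac12}(1+\fX)^sF_{n+1}\|\,\|\fX^{\frac12}(1+\fX)^{-s}H_n\|.
\]
Placing the positive power on $h'$, we obtain
\[
|J_n(h,h)-J_n(h'',h'')|=|J_n(h',h)+J_n(h'',h')|\lesssim\sqrt n\,\|\fZ h_{n+1}\|\,\|\fZ h_n\|.
\]
Since $\sum_n\|\fZ h_n\|^2<\infty$, the right hand side tends to zero along a subsequence.
\end{proof}

For a symmetric trace-free matrix $m$, let $w^m$ be the kernel of degree two given by
\[
\hat w^m(p,q)=\lambda\,\hat r(p)\,m\,\hat r(q).
\]
It represents the stress $\lambda\int m:\bar u\otimes\bar u\,dx$, and $\|\fZ^{-1}w^m\|_\fK<\infty$ by~\eqref{eq:IR}. The element $w$ in Theorem~\ref{thm:nu} is $w^m$ for $m=e_1\odot e_2$.

By Theorem~\ref{thm:FD} there are regular $g^m_\varepsilon$, linear in $m$, such that
\begin{equation}\label{eq:geps}
\|\fZ^{-1}(w^m+\fL g^m_\varepsilon)\|\le\varepsilon|m|.
\end{equation}
The proof of~\eqref{eq:resolvent} applies in $\fK$ for all $z\in[0,1]$. Taking $z=0$, we see that $g^m_\varepsilon$ has a limit $g^m$, which does not depend on the choices made, and that
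\begin{equation}\label{eq:glimit}
\|\fZ(g^m_\varepsilon-g^m)\|+\|\fE^{\frac12}(g^m_\varepsilon-g^m)\|\lesssim\varepsilon|m|.
\end{equation}

\begin{prop}\label{prop:nu}
There is $\nu\in(0,\infty)$ such that, for all symmetric trace-free $m,m'$,
\[
\langle w^{m'},g^m\rangle=2\nu\,m':m,\qquad\|\fE^{\frac12}g^m\|^2=2\nu|m|^2.
\]
\end{prop}

\begin{proof}
The operators $\fL$ and $\fZ$ commute with the action of $O(d)$ on $\fK$. Since $g^m$ does not depend on the approximation, the bilinear form $\langle w^{m'},g^m\rangle$ is $O(d)$-invariant. On symmetric trace-free matrices, such a form is a multiple of $m':m$. This defines $\nu$. Next,
\[
\langle w^m,g^m\rangle=-\lim_{\varepsilon\to0}\langle\fL g^m_\varepsilon,g^m_\varepsilon\rangle=\|\fE^{\frac12}g^m\|^2,
\]
and for every regular $h$,
\begin{equation}\label{eq:weak}
\langle w^m,h\rangle=\langle g^m,(\fE+\fG)h\rangle.
\end{equation}
If $\nu=0$, then $g^m=0$ and hence $w^m=0$ for all $m$. This contradicts~\eqref{eq:angular}, because $\lambda\ne0$.
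\end{proof}

\section{The stationary solution on the whole space}\label{sec:whole}

Let $\mu$ be the divergence-free white noise on $\RR^d$. For $u\sim\mu$ and $\varphi\in\fS(\RR^d,\RR^d)$, the variable $u((-\Delta)^\theta\varphi)$ is defined in the first chaos. The variable $-\lambda B(u)(\varphi)$ is defined in the second chaos, with kernel $c(p,q)\hat\varphi(p+q)$.

\begin{definition}
A \emph{stationary solution} to~\eqref{eq:SNS} on $\RR^d$ is a process $u$ in $C(\RR_+,\fS')$ whose law is invariant under shifts in space and time, such that $u_t\sim\mu$ and, for each $\varphi\in\fS$,
\[
W_t(\varphi)=u_t(\varphi)-u_0(\varphi)+\int_0^t\big(u_s((-\Delta)^\theta\varphi)+\lambda B(u_s)(\varphi)\big)ds
\]
is a martingale with quadratic variation $2t\|(-\Delta)^{\theta/2}\Lp\varphi\|_{L^2}^2$.
\end{definition}

\begin{prop}\label{prop:whole}
For every $\theta\ge1$ there is a stationary solution on $\RR^d$, and it is unique in law. It is the limit in law, as $M\to\infty$, of the stationary solutions on $\MM_M$.
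\end{prop}

\begin{proof}
Existence follows as in~\cite[Section 5]{JP24}. For fixed $\varphi$, the drift of the periodic solution is bounded in every $L^p$ uniformly in $M$, and so is the rate of its quadratic variation. Tightness follows from the criteria of Kolmogorov and Mitoma~\cite{Mit83}. The kernels of the two drift terms can be approximated in $L^2$ by finite sums of tensor products of Schwartz functions. By convergence of Riemann sums, the approximation is equally good for all large $M$. Thus the drift is approximated in $L^2$ by continuous functions of $u_s$, and every limit point is a stationary solution.

For uniqueness we argue in the manner of Yudovich~\cite{Yud63}. By L\'evy's theorem, the pair $(u_0,W)$ has the same law for any two solutions $u,u'$. Couple them so that they share this pair and are conditionally independent given it. The joint law is invariant under spatial shifts, and $v=u-u'$ solves
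\[
\partial_tv=-(-\Delta)^\theta v-\lambda(B(u)-B(u')),\qquad v_0=0.
\]
By the spectral theorem for the shifts, a bounded Fourier multiplier acts boundedly on homogeneous random fields $V$, normed by $(\bE|V(0)|^2)^{1/2}$. Put $y(t)=(\bE|\bar v_t(0)|^2)^{1/2}$. Duhamel's formula gives, for every $b\ge1$,
\[
y(t)\lesssim\int_0^t\bE\big[(|\bar u_s(0)|+|\bar u_s'(0)|)^2|\bar v_s(0)|^2\big]^{\frac12}ds\lesssim\int_0^t\big(b\,y(s)+e^{-c_0b^2}\big)ds.
\]
Here we used $|\bar v|\le|\bar u|+|\bar u'|$ and the Gaussian tails of $\bar u_s(0)$ and $\bar u'_s(0)$. Hence $y(t)\lesssim e^{Cbt-c_0b^2}$, and $b\to\infty$ gives $\bar u=\bar u'$. Then $B(u)=B(u')$, so $v=0$.
\end{proof}

\section{Large-scale behavior for \texorpdfstring{$\theta\ge1$}{theta at least 1}}\label{sec:large}

We first work on tori of length $NM_N$ with $1\le M_N<\infty$, where either $M_N=M$ for all $N$, or $M_N\to M=\infty$. Let $u^N$ be given by~\eqref{eq:scaling}, and assume $N\ge M_0$. For $\varphi\in\fS(\RR^d,\RR^d)$ define $\varphi_N\in\HH_{NM_N}$ by
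\[
\hat\varphi_N(k)=N^{\frac d2}Q(k)\hat\varphi(Nk).
\]
Then $u^N_t(\varphi)$ equals $u_{N^2t}(\varphi_N)$ plus the contribution of the modes $|k|>1$. We have $N^2\|\nabla\varphi_N\|_{L^2}^2\to|\varphi|_1^2$, where
\[
|\varphi|_1^2=\int(2\pi|k|)^2|\hat\Lp(k)\hat\varphi(k)|^2dk
\]
and $dk$ is the measure associated with $\MM_M$. From now on constants may depend on $\varphi$ and on a time horizon.

\subsection{Tightness}

\begin{lem}\label{lem:tight}
There is $p>2$ such that $\bE|u^N_t(\varphi)-u^N_s(\varphi)|^p\lesssim|t-s|^{p/2}$ uniformly in $N$. In particular, $(u^N)$ is tight in $C(\RR_+,\fS')$.
\end{lem}

\begin{proof}
The linear drift and the noise satisfy the bound because $\theta\ge1$. The nonlinear term is $\int_{N^2s}^{N^2t}f(u_\tau)d\tau$, where $f$ has the kernel $c(k_1,k_2)\hat\varphi_N(k_1+k_2)$. For $j\ge0$ let $f^j$ be the part of $f$ with $2^{-j-1}<\max(|k_1|,|k_2|)\le2^{-j}$, and let $Y_j$ be its time integral. Then $\|f^j\|\lesssim2^{-jd/2}N^{-1}$. By Lemma~\ref{lem:variance},
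\[
\|Y_j\|_{L^2}\lesssim2^{-j(\frac d2-1)}|t-s|^{\frac12}\le2^{-\frac j2}|t-s|^{\frac12}.
\]
The It\^o trick~\cite[Lemma 2]{GJ13}, combined with hypercontractivity, states that
\[
\Big\|\int_0^tF(u_\tau)d\tau\Big\|_{L^4}\lesssim t^{\frac12}\|\fE^{-\frac12}F\|
\]
for $F$ in the second chaos. So $\|Y_j\|_{L^4}\lesssim2^{j\theta}|t-s|^{1/2}$. We interpolate with $\frac1p=\frac{1-\beta}2+\frac\beta4$ and $\beta=\frac1{4\theta}$. This gives $\|Y_j\|_{L^p}\lesssim2^{-j/8}|t-s|^{1/2}$, which is summable in $j$. Tightness follows from the criteria of Kolmogorov and Mitoma.
\end{proof}

\subsection{Identification of the limit}

Assume now that $\hat\varphi$ has compact support, so that $u_t^N(\varphi)=u_{N^2t}(\varphi_N)$ for large $N$. Fix $\varepsilon\in(0,1)$, and extend $w^m$ and $g^m_\varepsilon$ linearly to complex $m$. The matrix $m_N(k)=2\pi\iota\,\hat\varphi_N(k)\odot k$ is symmetric and trace-free, and $2|m_N(k)|^2=(2\pi|k|)^2|\hat\varphi_N(k)|^2$. Define a real polynomial $\Psi^N$ by the kernels
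\[
\hat\Psi^N_n(k_{1:n})=\hat g_{\varepsilon,n}^{\,m_N(k_1+\dots+k_n)}(k_{1:n}),
\]
and let $F^N=u(\varphi_N)+\Psi^N$. Its degree does not depend on $N$.

\begin{lem}\label{lem:test}
We have $\|\Psi^N\|\to0$. Moreover, with constants independent of $\varepsilon$,
\begin{align}
\limsup_NN\|\fZ^{-1}\1_{\fN\ge2}\fL F^N\|&\lesssim\varepsilon,\label{eq:t1}\\
\limsup_NN^2\|\1_{\fN=1}\fL F^N-\nue u(\Delta\varphi_N)\|&\lesssim\varepsilon,\label{eq:t2}\\
\limsup_N\EE\big|N^2\|\omega^{\frac12}DF^N\|_{L^2}^2-\nue|\varphi|_1^2\big|&\lesssim\varepsilon.\label{eq:t3}
\end{align}
\end{lem}

\begin{proof}
The operators $\fL$, $\fE$ and $\fZ$ preserve the total momentum $k=\sum k_i$, and only $|k|\lesssim1/N$ occurs. For fixed $k$ and $m$, norms and inner products of the kernels $w^m$, $g^m_\varepsilon$ and $\1_{\fN\ge2}\fL g^m_\varepsilon$ are Riemann sums of mesh $(NM_N)^{-1}$. Their integrands are bounded, compactly supported, and continuous at almost every point of $\{k=0\}$. So they converge to the corresponding quantities in $\fK$, uniformly for $|k|\lesssim1/N$ and $|m|\le1$.

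This remains true with the weight $\fZ^{-2}$. Indeed, $\1_{\fN\ge2}\fL g^m_\varepsilon$ is supported where $\fX$ is bounded below, since each of its terms leaves one variable of $g^m_\varepsilon$ untouched. For $w^m$, the contribution of small momenta is uniformly small by~\eqref{eq:IR}. We have $N^2\int|m_N|^2dk\lesssim1$, so $\|\Psi^N\|\lesssim_\varepsilon1/N$. At total momentum $k$, the kernel of $\1_{\fN\ge2}\fL F^N$ is $\hat\rho(k)w^m+\1_{\fN\ge2}\fL g^m_\varepsilon$ with $m=m_N(k)$. Since $\hat\rho(k)\to1$, the bound~\eqref{eq:t1} follows from~\eqref{eq:geps}.

The first chaos component of $\fL F^N$ is $-u(\omega\varphi_N)+\fG_-\Psi^N_2$. On the support of $\hat\varphi_N$ we have $\omega(k)=(\1_{\theta=1}+o(1))(2\pi|k|)^2$. Let $v\perp k$ and $m'=2\pi\iota\,v\odot k$. By~\eqref{eq:G}, \eqref{eq:glimit} and Proposition~\ref{prop:nu},
\begin{align*}
v^*\widehat{\fG_-\Psi^N_2}(k)&=-\langle w^{m'},g_\varepsilon^{m_N(k)}\rangle_\fK+o(1)|m'||m_N(k)|\\
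&=-\nu(2\pi|k|)^2v^*\hat\varphi_N(k)+(O(\varepsilon)+o(1))|k|^2|v||\hat\varphi_N(k)|,
\end{align*}
where the inner product is antilinear in its first argument. This proves~\eqref{eq:t2}.

In the same way, the expectation of $N^2\|\omega^{1/2}DF^N\|_{L^2}^2$ is
\[
N^2\int\big(\omega|\hat\varphi_N|^2+2\nu|m_N|^2\big)dk+O(\varepsilon)+o(1)=\nue|\varphi|_1^2+O(\varepsilon)+o(1).
\]
It remains to show that its variance vanishes for fixed $\varepsilon$. By the product formula~\cite[Proposition 1.1.3]{Nua06}, its centered part is a finite sum of multiple integrals. Their kernels are contractions of $N\hat\Psi^N_n$ with $N\omega(k_1)\hat F^N_{n'}$ over $j$ variables, where $1\le j<n$. The second factor is bounded in $L^2$. The first satisfies
\[
|N\hat\Psi^N_n|\lesssim_\varepsilon N^{\frac d2}\1_{|k_1+\dots+k_n|\lesssim1/N}\prod_i\1_{|k_i|\le1}.
\]
By Schur's test, its norm as an operator from $j$ to $n-j$ variables is $O_\varepsilon(N^{-d/2})$. So all these contractions tend to zero, and~\eqref{eq:t3} follows.
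\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\begin{align*}
Y^N_t(\varphi)&=u^N_t(\varphi)-u^N_0(\varphi)-\nue\int_0^tu^N_s(\Delta\varphi)ds,\\
\fM^N_t&=F^N(u_{N^2t})-F^N(u_0)-\int_0^{N^2t}\fL F^N(u_s)ds.
\end{align*}
We use $\|\Psi^N\|\to0$ for the boundary terms, \eqref{eq:t2} for the first chaos, and~\eqref{eq:t1} with Lemma~\ref{lem:variance} for the higher chaoses. This gives
\[
\limsup_N\bE|Y^N_t(\varphi)-\fM^N_t|\lesssim\varepsilon.
\]
The process $\fM^N$ is a continuous martingale, and its quadratic variation grows at rate $2N^2\|\omega^{1/2}DF^N(u_{N^2t})\|_{L^2}^2$. Let $s<t$, and let $\Xi$ be a bounded continuous function of the path up to time $s$. Apply It\^o's formula to $\exp(\iota\fM^N_t+\nue|\varphi|_1^2t)$ and use~\eqref{eq:t3}. We obtain
\[
\limsup_N\Big|\bE\Big[\Xi(u^N)\Big(e^{\iota(Y^N_t(\varphi)-Y^N_s(\varphi))}-e^{-\nue|\varphi|_1^2(t-s)}\Big)\Big]\Big|\lesssim\varepsilon\|\Xi\|_\infty.
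\]
The left hand side does not depend on $\varepsilon$, so it is zero.

By Lemma~\ref{lem:tight} the sequence $u^N$ has limit points. Let $u^\infty$ be one, and let $Y$ be the corresponding process. Then $Y_t(\varphi)-Y_s(\varphi)$ is independent of the past, and it is centered Gaussian with variance $2\nue|\varphi|_1^2(t-s)$. By density this holds for all $\varphi\in\fS$. Since $Y$ is linear in $\varphi$, its time derivative has the law of $\sqrt{2\nue}(-\Delta)^{1/2}\Lp\xi$ and is independent of $u^\infty_0$. The initial value is the divergence-free white noise, by convergence of the covariances. So $u^\infty$ solves~\eqref{eq:limit}, and Duhamel's formula determines its law.

This proves the theorem for $M<\infty$, and also convergence along any sequence $M_N\to\infty$. Now let $u$ be the solution on $\RR^d$, and fix finitely many test functions. By Proposition~\ref{prop:whole} we can choose $M_N\to\infty$ such that the rescaled solutions on $\RR^d$ and on $\MM_{NM_N}$, tested against these functions, have laws within Prokhorov distance $1/N$. Hence they have the same limit. Mitoma's criterion completes the proof.
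\end{proof}

\subsection{The effective viscosity}

\begin{proof}[Proof of Theorem~\ref{thm:nu}]
Take $m=e_1\odot e_2$ and drop it from the notation. Since $|m|^2=\frac12$, we have $\nu=\langle w,g\rangle=\|\fE^{1/2}g\|^2$. By~\eqref{eq:resolvent} in $\fK$,
\[
\|\fZ((z-\fL)^{-1}w-g_\varepsilon)\|\lesssim\|\fZ^{-1}(w+\fL g_\varepsilon-zg_\varepsilon)\|\le\varepsilon+z\|\fZ^{-1}g_\varepsilon\|.
\]
The last norm is finite because $g_\varepsilon$ is regular. Letting $z\to0$ and then $\varepsilon\to0$ gives the Green-Kubo formula.

Write $w=\lambda w^\circ$, where $w^\circ$ does not depend on $\lambda$. From $\nu=\langle w,g\rangle\le\|\fE^{-1/2}w\|\sqrt\nu$ and~\eqref{eq:angular} we get
\[
\frac\nu{\lambda^2}\le\|\fE^{-\frac12}w^\circ\|^2=2\int_{|k|\le1}\frac{|\hat r(k)m\hat r(k)|^2}{2\omega(k)}dk=\frac{d^2-2}{2d(d+2)}\int\frac{\hat\rho(k)^4}{(2\pi|k|)^{2\theta}}dk.
\]
Conversely, let $h\ne0$ be regular of degree two. Then $\fE$ is bounded below on the support of $\fG h$, and $\fG$ is proportional to $\lambda$. So~\eqref{eq:weak} gives
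\[
|\lambda\langle w^\circ,h\rangle|\le\sqrt\nu\,\big(\|\fE^{\frac12}h\|+C_h|\lambda|\big),
\]
with $C_h$ independent of $\lambda$. Hence $\liminf_{\lambda\to0}\nu/\lambda^2\ge\langle w^\circ,h\rangle^2/\|\fE^{1/2}h\|^2$. The supremum of the right hand side over $h$ is $\|\fE^{-1/2}w^\circ\|^2$, whether this is finite or not.
\end{proof}

\end{document}
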